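\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\p{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}

\title[Fractional Calder\'on problem: an elementary proof]{An elementary
solution of the fractional Calder\'on problem on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a closed connected Riemannian manifold is
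determined by the source-to-solution map of $(-\Delta_g)^\alpha$,
$0<\alpha<1$, on any nonempty open set. For two manifolds with the same data,
a cosine transform of the difference of the resolvents is a harmonic function
with zero Cauchy data. This yields a unitary operator intertwining the two
Laplacians. A convexity inequality for the heat equation then shows that the
operator is composition with an isometry. The argument needs no moment problem
or interpolation theorem, and it invokes neither the solution of Gel'fand's
inverse problem nor Tataru's unique continuation theorem.
\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{Fractional Laplace equation}
Let $(M,g)$ be a smooth closed connected Riemannian manifold. For
$\lambda\geq0$, let $\pi_\lambda$ be the orthogonal projection of $L^2(M)$
onto $\ker(\Delta_g+\lambda)$. It is zero unless $\lambda$ is an eigenvalue of
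$-\Delta_g$. Fix $\alpha\in(0,1)$ and put
$(-\Delta_g)^\alpha=\sum_{\lambda>0}\lambda^\alpha\pi_\lambda$. If $f$ has
mean zero, the equation $(-\Delta_g)^\alpha u=f$ has exactly one solution of
mean zero, namely
\[
u^f=\sum_{\lambda>0}\lambda^{-\alpha}\pi_\lambda f .
\]
These operators preserve real-valued functions, and we work with such
functions throughout. We write $d$ for the Riemannian distance, $B(p,r)$ for
open balls, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product
of $L^2(M)$. For an open set $V$, we regard $L^2(V)$ as a subspace of $L^2(M)$
through extension by zero.

\subsection{The inverse problem and the main result}

\begin{definition}[Source-to-solution map]
For a nonempty open set $\O\subset M$ and $f\in C_0^\infty(\O)$ of mean zero,
set $\mathscr L^{\alpha,\O}_{M,g}f=u^f|_\O$.
\end{definition}

The inverse problem is to recover $(M,g)$ from $(\O,g|_\O)$ and this map.

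\begin{theorem}\label{main}
Let $\alpha\in(0,1)$, and let $(M_1,g_1)$ and $(M_2,g_2)$ be smooth closed
connected Riemannian manifolds of dimension $n\geq2$. Suppose that they share
a nonempty open subset $\O$ on which $g_1=g_2$, and that
\[
\mathscr L^{\alpha,\O}_{M_1,g_1}=\mathscr L^{\alpha,\O}_{M_2,g_2}.
\]
Then there is a diffeomorphism $\Phi:M_1\to M_2$ with $\Phi^*g_2=g_1$ and
$\Phi|_\O=\mathrm{id}$.
\end{theorem}

\begin{remark}
This contains the main theorem of Feizmohammadi \cite{Fei}, in which the
observation region is a submanifold with boundary and carries a Gevrey metric.
Apply Theorem~\ref{main} to the interior of that region; by continuity, $\Phi$
fixes its boundary too. The Gevrey assumption was first removed in
\cite{FGKU}; for the assertion that all of $\O$ is fixed, see
\cite{FGKRSU,FKU}. The contribution of this paper is the proof.
\end{remark}

Besides textbook spectral theory, elliptic regularity and Riemannian geometry,
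we use two classical facts.
\begin{itemize}
\item[(UC)] On a smooth connected Riemannian manifold, a solution of
$(\Delta+\lambda)w=0$, $\lambda\in\R$, that vanishes on a nonempty open set
vanishes identically \cite{Aro}.
\item[(SW)] Let $X,Y$ be compact Hausdorff spaces. A subalgebra of $C(X)$ that
contains $1$ and separates points is dense. Every algebra isomorphism
$C(Y)\to C(X)$ is composition with a homeomorphism $X\to Y$. See \cite{GJ}.
\end{itemize}

\subsection{Motivation}
The earlier proofs known to us have two parts. The first passes from the
fractional data to spectral, heat or wave data. In \cite{Fei} this takes
Gevrey estimates and a variant of Carlson's theorem. The shortest earlier
argument we know is that of \cite{FGKU}; see also the version in
\cite[Section~2]{FKU}. It applies all powers of the Laplacian to the data,
integrates by parts using Gaussian bounds, and solves a moment problem. In
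Lemma~\ref{resolvent} we replace this by one absolutely convergent integral
and (UC).

The second part quotes a reconstruction theorem from the boundary control
method \cite{BK,HLOS}. For smooth metrics, such theorems rest on Tataru's
unique continuation theorem for the wave equation \cite{Tat}, so much of the
work lies inside the citation. We prove this part as well.
Section~\ref{sec_main} constructs the isometry directly, without recovering
cut distances, charts or metric coefficients. Appendix~\ref{sec_heat} proves
the required substitute for Tataru's theorem by differentiating a weighted
$L^2$ norm twice.

\subsection{Previous literature}
The fractional Calder\'on problem was introduced for potentials in \cite{GSU}.
Further proofs and extensions of Theorem~\ref{main} appear in
\cite{Rul,CO,FGKRSU,FKU}.

Adding a variable to make a non-local problem local is the idea of \cite{CS},
which R\"uland \cite{Rul} applied to the present problem. That extension
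solves a degenerate equation when $\alpha\neq\frac12$, whereas ours is
harmonic for every $\alpha$. We build it from Balakrishnan's formula
\cite{Bal}. Lin and Liu \cite{LL} also derive local resolvent identities from
that formula, by a moment argument.

Recovering a manifold from the algebra generated by its distance functions,
viewed as multiplication operators, is an idea from Belishev's algebraic form
of the boundary control method; see Belishev and Demchenko \cite{BD}. The
passage from an intertwining composition operator to an isometry is as in
\cite{ABE}. Lemma~\ref{gaffney} is the Davies--Gaffney inequality \cite{Dav}.

Proposition~\ref{heat} is a heat equation counterpart of Tataru's theorem, and
we claim no novelty for its statement. We have not found our direct proof of
it in the literature. The commutator computation in Lemma~\ref{convex} is the
usual one from the theory of Carleman estimates, in the form used by
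Escauriaza, Kenig, Ponce and Vega \cite{EKPV}. Reaching a singular weight
through uniform bounds for milder ones is familiar from \cite{FH}.

\section{Harmonic extension to a cylinder}

From here until the appendix we assume the hypotheses of Theorem~\ref{main}.
An index $j\in\{1,2\}$ marks objects belonging to $M_j$, and $\Delta$ is the
common Laplacian on $\O$. This section proves the following.

\begin{proposition}\label{unitary}
There is a unitary operator $U:L^2(M_1)\to L^2(M_2)$ such that
$U\Delta_1U^*=\Delta_2$ as self-adjoint operators and $Uf=f$ for all
$f\in L^2(\O)$.
\end{proposition}

The fractional data are used only in the next lemma.

\begin{lemma}\label{resolvent}
For all $f\in C_0^\infty(\O)$ and $\tau>0$,
\[
(\tau^2-\Delta_1)^{-1}f=(\tau^2-\Delta_2)^{-1}f\quad\text{on }\O.
\]
\end{lemma}

\begin{proof}
The function $\Delta f\in C_0^\infty(\O)$ has mean zero. Put
\[
w_\tau=\big((\tau^2-\Delta_1)^{-1}\Delta f\big)\big|_\O
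      -\big((\tau^2-\Delta_2)^{-1}\Delta f\big)\big|_\O .
\]
Then $\Delta w_\tau=\tau^2w_\tau$ on $\O$. By the spectral theorem,
$w_\tau\in L^2(\O)$ is continuous in $\tau$ and has norm at most
$2\min\{\|f\|,\tau^{-2}\|\Delta f\|\}$. Hence
\[
W(y,\cdot)=\int_0^\infty \cos(\tau y)\,w_\tau\,\tau^{1-2\alpha}\,d\tau,
\qquad y\in\R,
\]
converges absolutely in $L^2(\O)$ and is continuous in $y$. Each function
$\cos(\tau y)w_\tau(x)$ is annihilated by $\p_y^2+\Delta$. By Fubini's
theorem, $W$ is harmonic on $\R\times\O$ in the sense of distributions, and so
it is smooth.

Since $W$ is even in $y$, we have $\p_yW(0,\cdot)=0$. Scaling gives
\[
\int_0^\infty\frac{\tau^{1-2\alpha}}{\tau^2+\lambda}\,d\tau
=c_\alpha\lambda^{-\alpha},\qquad\lambda>0,
\]
and therefore
\[
W(0,\cdot)=c_\alpha\big(\mathscr L^{\alpha,\O}_{M_1,g_1}
-\mathscr L^{\alpha,\O}_{M_2,g_2}\big)\Delta f=0 .
\]
As both Cauchy data vanish, $\mathbf 1_{\{y>0\}}W$ is harmonic as well. It is
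zero by (UC), applied on each component of $\R\times\O$. Thus $W=0$, and
injectivity of the cosine transform gives $w_\tau=0$ for all $\tau>0$. The
lemma follows because
$(\tau^2-\Delta_j)^{-1}\Delta f=\tau^2(\tau^2-\Delta_j)^{-1}f-f$.
\end{proof}

\begin{remark}
By uniqueness for the Laplace transform, the lemma says that the two heat
kernels agree on $\O\times\O$. This is the point at which \cite{FGKU} turns to
the boundary control method. The rest of this paper replaces that appeal.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{unitary}]
Pairing the identity of Lemma~\ref{resolvent} with $f$ gives
\[
\sum_\lambda\frac{\|\pi^{(1)}_\lambda f\|^2}{z+\lambda}
=\sum_\lambda\frac{\|\pi^{(2)}_\lambda f\|^2}{z+\lambda},\qquad z>0 .
\]
Both sides are meromorphic in $z\in\C$. Comparing residues, we find
$\|\pi^{(1)}_\lambda f\|=\|\pi^{(2)}_\lambda f\|$ for all $\lambda\geq0$ and
$f\in C_0^\infty(\O)$. The functions $\pi_\lambda^{(j)}f$ fill the
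finite-dimensional space $\ker(\Delta_j+\lambda)$, since an element orthogonal
to all of them vanishes on $\O$ and is zero by (UC). Hence
$\pi^{(1)}_\lambda f\mapsto\pi^{(2)}_\lambda f$ is a well-defined linear
isometry of $\ker(\Delta_1+\lambda)$ onto $\ker(\Delta_2+\lambda)$.

Let $U$ be the orthogonal sum of these isometries. It is unitary and
intertwines the Laplacians. Summing over $\lambda$ gives $Uf=f$ for
$f\in C_0^\infty(\O)$, and by density for $f\in L^2(\O)$.
\end{proof}

\section{Proof of the main theorem via distance functions}\label{sec_main}

The small-time decay of $e^{t\Delta}w$ on a ball measures the distance from
that ball to the support of $w$. One direction is the following standard
bound. The other is Proposition~\ref{heat} in the appendix.

\begin{lemma}\label{gaffney}
Let $r,R>0$. If $w\in L^2(M)$ vanishes on $B(p,r+R)$, then
\[
\|e^{t\Delta_g}w\|_{L^2(B(p,r))}\leq e^{-R^2/(4t)}\|w\|,\qquad t>0 .
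\]
\end{lemma}

\begin{proof}
Let $h=e^{t\Delta_g}w$ and $\psi=\kappa\,(r+R-d(p,\cdot))$, with $\kappa>0$
constant. The function $\psi$ is Lipschitz with $|\nabla\psi|\leq\kappa$, so
\[
\frac{d}{dt}\|e^\psi h\|^2
=-2\int_M e^{2\psi}\big(|\nabla h|^2+2h\,\nabla\psi\cdot\nabla h\big)
\leq2\kappa^2\|e^\psi h\|^2 .
\]
Since $\psi\leq0$ on $\supp w$ and $\psi\geq\kappa R$ on $B(p,r)$, we get
$\|h(t)\|_{L^2(B(p,r))}\leq e^{\kappa^2t-\kappa R}\|w\|$. For a given $t$,
choose $\kappa=R/(2t)$.
\end{proof}

\begin{lemma}\label{balls}
For all $p\in\O$ and $r>0$, we have $UL^2(B_1(p,r))=L^2(B_2(p,r))$.
\end{lemma}

\begin{proof}
Fix $a>1$. Choose $\delta\in(0,r)$ so small that
$B_1(p,\delta)=B_2(p,\delta)\subset\O$ and $2\delta$ is less than the
injectivity radius of $M_1$. Let $\ell_0$ be given by Proposition~\ref{heat}
for $M_1$, $a$ and $\delta$. Choose a positive integer $K$ with
$\ell:=(r-\delta)/K<\ell_0$, and set
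\[
X_k=B_1(p,\delta+k\ell),\qquad Y_k=B_2(p,\delta+ka\ell).
\]
We show by induction that $UL^2(X_k)\subset L^2(Y_k)$. For $k=0$ this holds
because $U$ is the identity on $L^2(\O)$.

Assume the inclusion for $k$. Taking adjoints gives
$\mathbf 1_{X_k}U^*=\mathbf 1_{X_k}U^*\mathbf 1_{Y_k}$. If $w\in L^2(M_2)$
vanishes on $Y_{k+1}$, then by Lemma~\ref{gaffney},
\[
\|e^{t\Delta_1}U^*w\|_{L^2(X_k)}=\|U^*e^{t\Delta_2}w\|_{L^2(X_k)}
\leq\|e^{t\Delta_2}w\|_{L^2(Y_k)}\leq e^{-a^2\ell^2/(4t)}\|w\| .
\]
Whenever $d_1(p,q)\leq k\ell$, the ball $B_1(q,\delta)$ lies in $X_k$, and
Proposition~\ref{heat} shows that $U^*w=0$ on $B_1(q,\delta+\ell)$. These
larger balls cover $X_{k+1}$. Thus $U^*$ maps $L^2(Y_{k+1})^\perp$ into
$L^2(X_{k+1})^\perp$, which is the inclusion for $k+1$.

Taking $k=K$ gives $UL^2(B_1(p,r))\subset L^2(B_2(p,ar))$, for all $r>0$ and
$a>1$. Replace $r$ by $r/a$ and let $a\downarrow1$. The union of the spaces
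$L^2(B_1(p,r/a))$ is dense in $L^2(B_1(p,r))$, so
$UL^2(B_1(p,r))\subset L^2(B_2(p,r))$. The same argument for $U^*$ gives
equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $p\in\O$ and $u\in L^2(M_j)$,
\[
\int_{M_j}d_j(p,\cdot)\,u^2
=\int_0^\infty\big(\|u\|^2-\|u\|^2_{L^2(B_j(p,r))}\big)\,dr .
\]
By Lemma~\ref{balls} and polarization, $U$ therefore intertwines
multiplication by $d_1(p,\cdot)$ with multiplication by $d_2(p,\cdot)$.

The functions $d_j(p,\cdot)$, $p\in\O$, separate the points of $M_j$. Indeed,
suppose that they agree at $x$ and $x'$. Take $p\in\O\setminus\{x\}$, a
minimizing geodesic from $p$ to $x$, and a point $q\in\O\setminus\{p\}$ on it.
Then $d_j(p,x')=d_j(p,q)+d_j(q,x')$. So the segment from $p$ to $q$, followed
by a minimizing geodesic from $q$ to $x'$, is minimizing and hence a geodesic.
It has the same initial segment and the same length as the geodesic to $x$.
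Thus $x=x'$.

Regard $C(M_j)$ as an algebra of multiplication operators on $L^2(M_j)$, so
that the operator norm is the supremum norm. By (SW), it is the closed algebra
generated by $1$ and the functions $d_j(p,\cdot)$, $p\in\O$. Conjugation by
$U$ is thus an isomorphism between $C(M_2)$ and $C(M_1)$. By (SW) again, there
is a homeomorphism $\Phi:M_1\to M_2$ with
\begin{equation}\label{module}
U^*(bw)=(b\circ\Phi)\,U^*w,\qquad b\in C(M_2),\quad w\in L^2(M_2).
\end{equation}
In particular $d_2(p,\Phi(\cdot))=d_1(p,\cdot)$, and so $\Phi(p)=p$, for every
$p\in\O$.

The function $U^*1$ is harmonic, hence constant. The constant is $1$, because
$(U^*1,f)=(1,Uf)=\int_\O f$ for $f\in L^2(\O)$. Taking $w=1$ in
\eqref{module} gives $U^*b=b\circ\Phi$. Now $C^\infty(M_j)$ is the
intersection of the domains of the powers of $\Delta_j$, so $U$ and $U^*$
preserve smoothness. Hence $\Phi$ is a diffeomorphism, and
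$\Delta_1(b\circ\Phi)=(\Delta_2b)\circ\Phi$ for all $b\in C^\infty(M_2)$.
Comparing principal symbols gives $\Phi^*g_2=g_1$.
\end{proof}

\appendix

\section{A converse to the Gaussian bound for the heat equation}
\label{sec_heat}

Here $(M,g)$ is any smooth closed connected Riemannian manifold and
$\Delta=\Delta_g$. No result from the preceding sections is used.

\begin{proposition}\label{heat}
Let $a>1$, and let $\delta>0$ be less than half the injectivity radius of $M$.
There is $\ell_0>0$ with the following property. If $0<\ell<\ell_0$, $q\in M$
and $u\in L^2(M)$ satisfy
\begin{equation}\label{decay}
\|e^{t\Delta}u\|_{L^2(B(q,\delta))}\leq Ce^{-a^2\ell^2/(4t)},
\qquad 0<t\leq1,
\end{equation}
for some constant $C$, then $u=0$ on $B(q,\delta+\ell)$.
\end{proposition}

We shall bound $\|e^\varphi e^{t\Delta}u\|$ for a weight $\varphi$ that tends
to $+\infty$ on $B(q,\delta+\ell)$ as $t\downarrow0$. The bound comes from
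convexity in $t$.

\begin{lemma}\label{convex}
Let $\varphi$ and $\mu$ be smooth on $(0,\infty)\times M$, with
$4\nabla^2\varphi+\mu g\geq0$, where $\nabla^2$ is the Hessian on $M$. Put
\[
Q=\p_t\varphi+|\nabla\varphi|^2,\qquad D=\p_t+2\nabla\varphi\cdot\nabla .
\]
For $u\in L^2(M)$, let $v=e^\varphi e^{t\Delta}u$ and $H(t)=\|v(t)\|^2$. Then
\[
H''\geq\int_M\Theta\,v^2,\qquad\text{where}\quad
\Theta=2(DQ-\mu Q)-2\Delta^2\varphi-\Delta\mu-\tfrac14\mu^2 .
\]
\end{lemma}

\begin{proof}
We have $\p_tv=Sv-Tv$, where $S=\Delta+Q$ is symmetric and
$T=2\nabla\varphi\cdot\nabla+\Delta\varphi$ is antisymmetric. Hence
$H'=2(Sv,v)$ and
\[
H''=2\int_M(\p_tQ)v^2+4\|Sv\|^2-4(Sv,Tv).
\]
Integration by parts gives
\begin{align*}
-(Qv,Tv)&=\int_M(\nabla\varphi\cdot\nabla Q)\,v^2,\\
-(\Delta v,Tv)&=\int_M\Big(2\nabla^2\varphi(\nabla v,\nabla v)
   -\tfrac12(\Delta^2\varphi)v^2\Big),\\
\int_M\mu|\nabla v|^2&=\int_M\big(\mu Q+\tfrac12\Delta\mu\big)v^2-(Sv,\mu v).
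\end{align*}
Insert the first two identities, use
$8\nabla^2\varphi(\nabla v,\nabla v)\geq-2\mu|\nabla v|^2$, and then insert
the third. The result is
$H''\geq\|2Sv+\tfrac12\mu v\|^2+\int_M\Theta v^2$.
\end{proof}

For a weight $\varphi=F(x)/t$ on the real line, one finds $DQ=G_F/t^3$, where
\[
G_F=4(F')^2(F''-1)+2F .
\]
The Gaussian profile $F(s)=ks^2$ has $G_F=2k(4k-1)^2s^2$. When $k>\frac14$,
this is positive except at $s=0$. The next lemma perturbs the profile to
remove that exception.

\begin{lemma}\label{profile}
For every $a>1$ there is a smooth nondecreasing $F:\R\to\R$ such that
$F(0)=0$, $\sup F<a^2/4$, $\supp F'\subset(-1,2)$, and $F'$, $F''$, $G_F$ are
positive on $[0,1]$.
\end{lemma}

\begin{proof}
Fix $k\in(\frac14,\frac{a^2}4)$. For $1<\nu<2$ and $0<s\leq1$, the function
$F_0(s)=ks^\nu$ satisfies
\[
G_{F_0}(s)=ks^\nu P_\nu(ks^{\nu-2}),\qquad
P_\nu(y)=4\nu^3(\nu-1)y^2-4\nu^2y+2 .
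\]
Since $P_2(y)=2(4y-1)^2$, both roots of $P_\nu$ tend to $\frac14$ as
$\nu\uparrow2$. Fix $\nu\in(1,2)$ with $P_\nu>0$ on $[k,\infty)$. Then
$G_{F_0}>0$ on $(0,1]$.

Choose $s_0\in(0,1)$ with $k\nu(\nu-1)(2s_0)^{\nu-2}>1$, and for
$0<\varepsilon<s_0$ put
\[
F_\varepsilon(s)=k\big((s+\varepsilon)^\nu-\varepsilon^\nu\big),
\qquad s>-\varepsilon .
\]
Its first two derivatives are positive. On $[0,s_0]$ we have
$F_\varepsilon\geq0$ and $F_\varepsilon''>1$, so $G_{F_\varepsilon}>0$. On
$[s_0,1]$ we have $G_{F_\varepsilon}\to G_{F_0}$ uniformly as
$\varepsilon\downarrow0$. Also $F_\varepsilon(1)\to k$. So we can fix
$\varepsilon$ with $G_{F_\varepsilon}>0$ on $[0,1]$ and
$F_\varepsilon(1)<a^2/4$. Take $F(s)=\int_0^s\chi F_\varepsilon'$, where the
smooth cutoff $0\leq\chi\leq1$ equals $1$ near $[0,1]$ and is supported in a
sufficiently small neighborhood of that interval.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{heat}]
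Take $F$ from Lemma~\ref{profile}, and $\gamma\in(0,1)$ such that $F'$, $F''$
and $G_F$ are positive on $I=[-\gamma,1]$. Choose $m\in C_0^\infty((-1,2))$
with $m\geq\max\{0,-4F''\}$ on $\R$ and $m=0$ on $I$.

\smallskip
\noindent\emph{The weights.}
Let $r=d(q,\cdot)$ and $0<\ell<\min\{1,\delta/6\}$. For a parameter $N>0$, set
\[
\theta(t)=\tanh(N+\ell\log t),\qquad
s=\theta(t)-\frac{r-\delta}{\ell},\qquad
\varphi=\frac{\ell^2F(s)}{t}.
\]
For fixed $N$, we have $\theta\to-1$ as $t\downarrow0$. For fixed $t$, we have
$\theta\to1$ as $N\to\infty$. Below, $O(\ell)$ denotes a quantity bounded by
$\ell$ times a constant depending only on $(M,g)$, $\delta$, $F$ and $m$. With
$\beta=t\theta'=\ell(1-\theta^2)$, both $\beta$ and $t\beta'$ are $O(\ell)$.

The functions $F(s)$ and $m(s)$ are locally constant outside the shell
$|r-\delta|\leq3\ell$. This shell lies in $\{\delta/2<r<3\delta/2\}$, where
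$r$ is smooth, $|\nabla r|=1$, and $\nabla^2r$ is bounded uniformly in $q$. In
particular $\varphi$ is smooth. With $F$ and its derivatives evaluated at $s$,
\[
\nabla\varphi=-\frac{\ell F'}{t}\nabla r,\qquad
\nabla^2\varphi=\frac{F''\,dr\otimes dr-\ell F'\,\nabla^2r}{t}.
\]
Hence Lemma~\ref{convex} applies with $\mu=(m(s)+C_0\ell)/t$, for a constant
$C_0$ depending only on $(M,g)$, $\delta$ and $F$.

In the shell $Ds=(2F'+\beta)/t$, so on all of $M$,
\begin{align*}
Q&=\ell^2t^{-2}\big((F')^2-F+\beta F'\big),\\
DQ&=\ell^2t^{-3}\big(-2((F')^2-F)+2F'(2F'F''-F')+O(\ell)\big)\\
  &=\ell^2t^{-3}\big(G_F+O(\ell)\big).
\end{align*}
It follows that, for $0<t\leq1$,
\begin{equation}\label{Theta}
\Theta\geq\frac{2\ell^2}{t^3}
\Big(G_F(s)-m(s)\big(F'(s)^2-F(s)\big)+O(\ell)\Big)-\frac{C_\ell}{t^2}.
\end{equation}
Here the last term accounts for $2\Delta^2\varphi+\Delta\mu+\frac14\mu^2$, and
$C_\ell$ does not depend on $N$.

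Choose $\ell_0\in(0,\min\{1,\delta/6\})$ so that, for $\ell<\ell_0$, the term
$O(\ell)$ in \eqref{Theta} has absolute value at most $\frac12\min_IG_F$. Now
fix $\ell<\ell_0$, $q$ and $u$ as in the statement. All constants from here on
may depend on these, but not on $N$ or $t$. By \eqref{Theta}, there is
$t_0\in(0,1]$, independent of $N$, such that for $0<t\leq t_0$,
\begin{equation}\label{sign}
\Theta\geq0\ \text{ where }s\in I,\qquad
\Theta\geq-Ct^{-3}\ \text{ everywhere.}
\end{equation}

\smallskip
\noindent\emph{A bound independent of $N$.}
Let $v$ and $H$ be as in Lemma~\ref{convex}, and put
\[
E_t=B(q,\delta)\cup\{x\in M: s(t,x)<-\gamma\}.
\]
There is $c>0$ such that
\begin{equation}\label{small}
\int_{E_t}v^2\leq Ce^{-c/t},\qquad 0<t\leq t_0 .
\end{equation}
On the ball, this follows from \eqref{decay} and $\sup F<a^2/4$. Where
$s<-\gamma$, it follows from $F(s)\leq F(-\gamma)<0$ and
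$\|e^{t\Delta}u\|\leq\|u\|$.

Outside $E_t$ we have $-\gamma\leq s\leq\theta(t)<1$, and so $s\in I$.
Lemma~\ref{convex}, \eqref{sign} and \eqref{small} give
\[
H''(t)\geq-Ct^{-3}e^{-c/t}\geq-2C_1,\qquad 0<t\leq t_0,
\]
with $C_1>0$. Thus $H(t)+C_1t^2$ is convex on $(0,t_0]$. For each fixed $N$
and all sufficiently small $t$, we have $\theta(t)<-\gamma$ and hence $E_t=M$.
By \eqref{small}, the convex function therefore tends to $0$ as
$t\downarrow0$. Consequently it is bounded by its value at $t_0$, and
\[
H(t)\leq H(t_0)+C_1t_0^2
\leq e^{a^2\ell^2/(2t_0)}\|u\|^2+C_1t_0^2=:C_2,\qquad 0<t\leq t_0 .
\]

\smallskip
\noindent\emph{Conclusion.}
Fix $t\in(0,t_0]$ and let $N\to\infty$. By Fatou's lemma,
\[
\int_M\exp\Big(\frac{2\ell^2}{t}F\Big(\frac{\delta+\ell-r}{\ell}\Big)\Big)
\,(e^{t\Delta}u)^2\leq C_2 .
\]
Since $F$ is nondecreasing, for $0<\eta<1$ this implies
\[
\|e^{t\Delta}u\|^2_{L^2(B(q,\delta+\ell-\eta\ell))}
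\leq C_2\,e^{-2\ell^2F(\eta)/t}.
\]
As $t\downarrow0$, the right side tends to $0$ because $F(\eta)>0$, while
$e^{t\Delta}u\to u$ in $L^2(M)$. Hence $u=0$ on $B(q,\delta+\ell-\eta\ell)$
for every $\eta\in(0,1)$, and so on $B(q,\delta+\ell)$.
\end{proof}

\end{document}
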